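# The quantum isometries of the three spheres from one moment formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banica and Goswami proved that the classical, half-liberated and free spheres have quantum isometry groups $O_n$, $O_n^*$ and $O_n^+$. We give a short, self-contained proof. The Gram matrix of the words of length two on the classical sphere, or of length three on the half-liberated sphere, is a multiple of a sum of pairings, exactly one of which has crossings. A quantum isometry commutes with the Gram matrix and with the noncrossing pairings. So it commutes with the remaining pairing, and this is the defining relation of $O_n$ or $O_n^*$.

## 1. The theorem

Fix $n\ge1$. For a multi-index $I=(i_1,\dots,i_m)$ with entries in $\{1,\dots,n\}$, write
$$\bar I=(i_m,\dots,i_1),\qquad x_I=x_{i_1}\cdots x_{i_m}.$$
An $n\times n$ matrix $b$ over a unital $C^*$-algebra $B$ is *orthogonal* if it is unitary and its entries are self-adjoint. Put
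$$b_{IJ}=b_{i_1j_1}\cdots b_{i_mj_m}.$$
The matrix $b^{\otimes m}=(b_{IJ})$ equals $b_1\cdots b_m$, where $b_r\in M_n^{\otimes m}\otimes B$ is $b$ acting in the $r$-th factor. In particular it is unitary.

**Spheres and quantum groups.** We treat the three cases together, as in [4, Proposition 1.6]. Set $k=1$ in the free case, $k=2$ in the classical case, and $k=3$ in the half-liberated case. Define the universal unital $C^*$-algebras
$$S=C^*\Big(x_1,\dots,x_n\ \Big|\ x_i=x_i^*,\ \sum_i x_i^2=1,\ x_I=x_{\bar I}\text{ for }|I|=k\Big),$$
$$C=C^*\Big(u_{ij}\ \Big|\ u\text{ is orthogonal},\ u_{IJ}=u_{\bar I\bar J}\text{ for }|I|=|J|=k\Big).$$
With $\Delta(u_{ij})=\sum_l u_{il}\otimes u_{lj}$, the algebra $C$ is $C(O_n^+)$, $C(O_n)$ or $C(O_n^*)$ respectively [6, 12].

The elements $\sum_i x_i\otimes u_{ij}$ satisfy the relations of $S$. Hence there is a unital $*$-homomorphism
$$\Phi:S\to S\otimes C,\qquad \Phi(x_J)=\sum_I x_I\otimes u_{IJ}.$$
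Checking on generators gives $(\Phi\otimes\mathrm{id})\Phi=(\mathrm{id}\otimes\Delta)\Phi$. The left-handed convention of [1] is obtained by flipping the tensor factors and applying $u_{ij}\mapsto u_{ji}$.

**The spectral triple.** Let $\tau$ be an invariant tracial state on $S$. Invariance means $(\tau\otimes\mathrm{id})\Phi=\tau(\cdot)1$, that is,
$$\tau(x_J)\,1=\sum_I\tau(x_I)\,u_{IJ}.\tag{1}$$
Such a state exists. By [13], $C$ has a state $h$ with $(h\otimes\mathrm{id})\Delta=h(\cdot)1$, which is tracial because $u$ is orthogonal. Composing $h$ with $x_i\mapsto u_{1i}$ gives the canonical trace of [1]. We will not need its uniqueness.

Let $(H,\Omega)$ be the GNS space and vector of $\tau$, and let $A$ be the image of $S$ in $B(H)$. We use the same letters for elements of $S$ and their images. Since $\tau$ is a trace, $\Omega$ is separating for $A''$. Put
$$H_m=\operatorname{span}\{x_I\Omega:|I|\le m\},\qquad E_m=H_m\ominus H_{m-1},\qquad D|_{E_m}=m,$$
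where $H_{-1}=0$. Then $(A,H,D)$ is the spectral triple of [1].

**Quantum isometries.** Following [1, 8], an *isometric action* is a compact quantum group $(B,\Delta_B)$ together with a unitary $V$ on the Hilbert $B$-module $H\otimes B$ such that:

- **(a)** $V$ is a representation: $(\mathrm{id}\otimes\Delta_B)V=V_{12}V_{13}$.
- **(b)** $V$ fixes $\Omega\otimes1$ and commutes with $D$, that is, $V(E_m\otimes B)=E_m\otimes B$ for all $m$.
- **(c)** The map $\mathrm{ad}_V(a)=V(a\otimes1)V^*$ preserves $A''$: we have $(\mathrm{id}\otimes\varphi)\,\mathrm{ad}_V(a)\in A''$ for all $a\in A''$ and all states $\varphi$ of $B$.

A morphism $(B,V)\to(B',V')$ is a unital $*$-homomorphism $\rho:B\to B'$ that respects the coproducts and satisfies $(\mathrm{id}\otimes\rho)V=V'$. The *quantum isometry group*, if it exists, is the isometric action that has a unique morphism to every isometric action.

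**Theorem** (Banica–Goswami [1, Theorem 7.2]). *For every $n\ge1$ and each of the three spheres, the quantum isometry group exists and is $(C,\Delta)$, acting through $\Phi$. Thus*
$$QISO(S^{n-1})=O_n,\qquad QISO(S^{n-1}_*)=O_n^*,\qquad QISO(S^{n-1}_+)=O_n^+.$$

## 2. Previous proofs, and what is new

The main task is to show that the coefficients of an isometric action commute when $k=2$ and half-commute when $k=3$. The original paper [1] obtains existence from a general theorem in [8]. It cites Bhowmick and Goswami [7] for $k=2$, and states that their argument adapts to $k=3$.

The simplest earlier proof I know is the streamlined form of that argument. It is written out for $k=2$ in [3, Proposition 3.2]; see also [10, Theorem 3.2], and see [2, 4, 5] for later treatments of the noncommutative spheres. It has two stages.

1. Prove that the monomials $x_ix_j$ with $i\le j$, or $x_ix_jx_l$ with $i\le l$, are linearly independent. For the theorem above this must hold in the GNS image $A$. In the half-liberated case one therefore needs a matrix model and also information on the kernel of the GNS representation, such as faithfulness of the Haar state on polynomials.
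2. Apply the action to the relations of the sphere and compare coefficients. Apply the antipode of the unknown quantum group to the resulting identities, relabel the indices, and combine the two families of identities.

The classical case also follows from the much harder rigidity theorem for connected manifolds [11].

**What is new** is a proof that replaces both stages by one formula,
$$\text{Gram matrix}=\text{constant}\times(\text{reversal}+\text{noncrossing terms}),$$
which we solve for the reversal.

The proof needs no independence of quadratic or cubic monomials, no faithfulness of the Haar state, and no antipode. It also needs no Weingarten formula, Tannaka–Krein duality, or general existence theorem. The only result on quantum groups that we quote is the existence of $\tau$, which is already required to state the theorem. The argument also gives a quantitative statement for orthogonal matrices with no quantum group structure (Section 5).

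The ingredients themselves are known. The moment formula is of Wick type and is a special case of the Weingarten formula in [1, Theorem 4.3]. As I recall, such formulas are used in [2] to prove linear independence. The $2\times2$ model used below is due to Bichon and Dubois-Violette [9], and the encoding of relations by pairings is standard [6]. I have not found in the literature the direct deduction of the theorem from the moment formula. All these ingredients are proved below in the form needed.

## 3. The moment formula

Consider the following scalar matrices, indexed by multi-indices of length $k$:
$$G_{IJ}=\tau(x_I^*x_J),\qquad R_{IJ}=\delta_{I,\bar J}.$$
Define $e\in M_n\otimes M_n$ by $e_{ij,pq}=\delta_{ij}\delta_{pq}$. Put $e_1=e\otimes1$ and $e_2=1\otimes e$, and set
$$N=\begin{cases}0&k=1,\\ 1+e&k=2,\\ 1+e_1+e_2+e_1e_2+e_2e_1&k=3.\end{cases}$$

**Lemma 1.** *We have $\tau(x_i)=0$, and $G=\gamma(R+N)$ for some $\gamma>0$.*

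*Proof.* Every $g\in O_n$ gives a character $u_{ij}\mapsto g_{ij}$ of $C$, which we may apply to (1). Taking $g=-1$ gives $\tau(x_i)=0$.

*Cases $k=1,2$.* By (1), the homogeneous polynomial
$$P(t)=\sum_{|J|=2k}\tau(x_J)\,t_{j_1}\cdots t_{j_{2k}}\qquad(t\in\mathbb R^n)$$
is $O_n$-invariant, so it is a multiple of $|t|^{2k}$. The array $\tau(x_J)$ is symmetric, by traciality if $k=1$ and by commutativity if $k=2$. A symmetric array is determined by its polynomial. Hence, respectively,
$$\tau(x_ix_p)=\gamma\,\delta_{ip},\qquad \tau(x_jx_ix_px_q)=\gamma\,(\delta_{iq}\delta_{jp}+\delta_{ip}\delta_{jq}+\delta_{ij}\delta_{pq}).$$
These say $G=\gamma R$ and $G=\gamma(R+1+e)$.

*Case $k=3$.* We use the same argument with $U_n$ in place of $O_n$. For $z\in\mathbb C$, the self-adjoint matrices $s(z)=\begin{pmatrix}0&z\\ \bar z&0\end{pmatrix}$ satisfy
$$s(z_1)s(z_2)=\operatorname{diag}(z_1\bar z_2,\ \bar z_1z_2),\qquad s(z_1)s(z_2)s(z_3)=s(z_1\bar z_2z_3).$$
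So for $g\in U_n$, the matrix $(s(g_{ij}))$ is orthogonal and its entries half-commute. Apply the representation $u_{ij}\mapsto s(g_{ij})$ to (1) and take the upper left entry. This shows that
$$P(z)=\sum_{|J|=6}\tau(x_J)\,z_{j_1}\bar z_{j_2}z_{j_3}\bar z_{j_4}z_{j_5}\bar z_{j_6}\qquad(z\in\mathbb C^n)$$
is $U_n$-invariant, so it is a multiple of $|z|^6$.

Half-commutation exchanges letters two places apart. Thus $\tau(x_J)$ is symmetric in $(j_1,j_3,j_5)$ and in $(j_2,j_4,j_6)$. An array with these symmetries is determined by its polynomial in $z,\bar z$. The array
$$\sum_{\sigma\in S_3}\ \prod_{a=1}^3\delta_{j_{2a-1},\,j_{2\sigma(a)}}$$
has the same symmetries, and its polynomial is $6|z|^6$. So $\tau(x_J)$ is a multiple of this array. Written out,
$$\begin{aligned}G_{ijl,pqr}=\tau(x_lx_jx_ix_px_qx_r)=\gamma\big(&\delta_{ir}\delta_{jq}\delta_{lp}+\delta_{ip}\delta_{jq}\delta_{lr}+\delta_{ij}\delta_{pq}\delta_{lr}\\ {}+{}&\delta_{ip}\delta_{jl}\delta_{qr}+\delta_{ij}\delta_{lp}\delta_{qr}+\delta_{ir}\delta_{jl}\delta_{pq}\big).\end{aligned}$$
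The six terms are, in order, the entries of $R,\ 1,\ e_1,\ e_2,\ e_1e_2,\ e_2e_1$.

In all three cases, $\sum_i x_i^2=1$ gives $\sum_I x_I^*x_I=1$. Therefore $\operatorname{Tr}G=1$, and $\gamma=1/\operatorname{Tr}(R+N)>0$. ∎

**Lemma 2.** *Let $b$ be an orthogonal matrix over any unital $C^*$-algebra, and let $w=b^{\otimes k}$. Then*
$$Gw-wG=\gamma\,(Rw-wR).\tag{2}$$
*In particular, if $w^*Gw=G$, then $b$ satisfies the defining relations of $C$.*

*Proof.* The orthogonality relations $\sum_l b_{il}b_{jl}=\delta_{ij}=\sum_l b_{li}b_{lj}$ say that
$$b_1b_2\,e=e=e\,b_1b_2.$$
So for $k=2$, the matrix $e$ commutes with $w=b_1b_2$. For $k=3$, the matrix $e_1$ commutes with $b_1b_2$ and with $b_3$, while $e_2$ commutes with $b_1$ and with $b_2b_3$. Both therefore commute with $w=b_1b_2b_3$. In every case $N$ commutes with $w$, and (2) follows from Lemma 1.

If $w^*Gw=G$, then $Gw=wG$ because $w$ is unitary. By (2) we get $w=RwR$, that is, $b_{IJ}=b_{\bar I\bar J}$. ∎

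## 4. Proof of the theorem

Steps 1 and 2 are the routine reductions, as in [1], written out in full. Step 3 applies the lemmas.

**Step 1: $C$ acts isometrically.** For a polynomial $a$ in the $x_i$ and for $c\in C$, set
$$U(a\Omega\otimes c)=\Phi(a)(\Omega\otimes c).$$
By invariance of $\tau$,
$$\big\langle\Phi(a)(\Omega\otimes c),\ \Phi(a')(\Omega\otimes c')\big\rangle=\tau(a^*a')\,c^*c'.$$
So $U$ is well defined and extends to an isometry of $H\otimes C$, which fixes $\Omega\otimes1$. It maps $H_m\otimes C$ onto itself, because unitarity of $u^{\otimes|I|}$ gives
$$U\Big(\sum_J x_J\Omega\otimes (u_{IJ})^*c\Big)=x_I\Omega\otimes c.$$
Hence $U$ is unitary and maps each $E_m\otimes C$ onto itself. This proves (b). Condition (a) follows from $(\Phi\otimes\mathrm{id})\Phi=(\mathrm{id}\otimes\Delta)\Phi$.

Since $\Phi$ is multiplicative, $\mathrm{ad}_U(a)=\Phi(a)$ for polynomials $a$. For a state $\varphi$ of $C$, the map $(\mathrm{id}\otimes\varphi)\,\mathrm{ad}_U$ is normal on $B(H)$ and sends polynomials to polynomials. It therefore preserves $A''$, which proves (c).

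**Step 2: every isometric action is given by an orthogonal matrix.** Let $(B,V)$ be an isometric action. By Lemma 1, $E_1$ is spanned by the vectors $x_i\Omega$. Their Gram matrix $(\tau(x_ix_j))$ has trace $1$ and commutes with $O_n$ by (1), so it equals $\frac1n$ times the identity. Thus the vectors $\sqrt n\,x_i\Omega$ form an orthonormal basis of $E_1$. By (b), there is a unitary $b\in M_n(B)$ with
$$V(x_j\Omega\otimes1)=\sum_i x_i\Omega\otimes b_{ij}.$$

Since $V$ fixes $\Omega\otimes1$, the operator
$$T_j=\mathrm{ad}_V(x_j)-\sum_i x_i\otimes b_{ij}$$
kills $\Omega\otimes1$. Each slice $(\mathrm{id}\otimes\varphi)T_j$ therefore kills $\Omega$, and it lies in $A''$ by (c). As $\Omega$ is separating, all the slices vanish, so $T_j=0$. Since $\mathrm{ad}_V(x_j)$ is self-adjoint, so are the $b_{ij}$. Thus $b$ is orthogonal.

Multiplicativity of $\mathrm{ad}_V$ now gives, for words of every length,
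$$V(x_J\Omega\otimes1)=\mathrm{ad}_V(x_J)(\Omega\otimes1)=\sum_I x_I\Omega\otimes b_{IJ}.\tag{3}$$

**Step 3: universality.** Let $w=b^{\otimes k}$. Since $V$ preserves inner products, (3) gives, for $|I|=|J|=k$,
$$G_{IJ}\,1=\sum_{K,L}(b_{KI})^*\,G_{KL}\,b_{LJ}.$$
This says $w^*Gw=G$. By Lemma 2, there is a unital $*$-homomorphism $\rho:C\to B$ with $\rho(u_{ij})=b_{ij}$.

By (3), $(\mathrm{id}\otimes\rho)U=V$. Restricting (a) to $E_1$ gives $\Delta_B(b_{ij})=\sum_l b_{il}\otimes b_{lj}$, so $\rho$ respects the coproducts. Finally, restriction to $E_1$ shows that any morphism $(C,U)\to(B,V)$ sends $u_{ij}$ to $b_{ij}$, so $\rho$ is unique. Hence $(C,U)$ is the quantum isometry group. ∎

The matrices making up $R+N$ were never assumed to be linearly independent, so small values of $n$ need no separate treatment.

## 5. A quantitative by-product

Let $b$ be an orthogonal matrix over any unital $C^*$-algebra. Put $w=b^{\otimes k}$ and $X_j=\sum_i x_i\otimes b_{ij}$. We assume no coproduct, and we do not assume that the $X_j$ commute or half-commute. Their moments of degree $2k$ form the matrix
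$$G^b=\big((\tau\otimes\mathrm{id})(X_I^*X_J)\big)_{I,J}=w^*Gw.$$

**Corollary.** *We have*
$$\big\|(b_{IJ}-b_{\bar I\bar J})_{I,J}\big\|=\gamma^{-1}\,\|G^b-G\|,$$
*where $\gamma^{-1}=n(n+2)$ for $k=2$, and $\gamma^{-1}=n(n+1)(n+2)$ for $k=3$.*

*Proof.* Identity (2) can be written $w(G^b-G)=\gamma R(w-RwR)$, and both $w$ and $R$ are unitary. The constant $\gamma^{-1}=\operatorname{Tr}(R+N)$ equals $n^2+2n$ for $k=2$, and $n^3+3n^2+2n$ for $k=3$. ∎

In particular, the entries of $b$ commute exactly when $b$ preserves the fourth moments of the classical sphere. They half-commute exactly when $b$ preserves the sixth moments of the half-liberated sphere.
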